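# Finite Classical Games Reproduce the Delayed-Choice Quantum Eraser up to Six Paths and No Further

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badhan, Pranvi, Dhillon and Arora recently reproduced a two-path delayed-choice quantum eraser, at fixed phases, with a classical game that runs forward in time. We determine how far such an explanation extends. We give the interferometer $N$ paths with freely chosen signal and idler phases, and let the game pass a finite classical record from the earlier detection to the later one. We prove that an exact game exists if and only if $N\le6$. For $N=4$, three bits suffice. For $N\ge9$, error $\varepsilon$ requires $\Omega(\varepsilon^{-1/2})$ distinct records. The threshold differs from that for arbitrary measurements, where finite simulation is known to fail from dimension four.

## I. Introduction

Delayed choice [1] and quantum erasure [2] were combined in the experiment of Kim et al. [3], and their meaning is still debated. Kastner [4] and Chiou [5] traced the effect to ordinary EPR correlations. Badhan et al. [6] supported this view with an extended Mach–Zehnder interferometer, a Stern–Gerlach translation and a game of coins, balls and boxes. Their game treats two paths at one phase setting. Once phases can be chosen freely, the size of the classical record matters, as Chaves, Lemos and Pienaar showed for Wheeler's experiment [7].

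That size is the subject of the theory of classical simulation. Toner and Bacon simulated projective measurements on a Bell pair with one bit [8], and two bits cover all qubit measurements [9]. De Gois, Santos and Vieira recently proved that 357 bits suffice in dimension three, and that no finite message suffices from dimension four on [10]. Castellano, Sekatski and Brunner strengthened this impossibility to expected alphabet size, and gave protocols of finite expected length in every dimension [11].

These results leave the eraser undecided for every $N\ge4$. The impossibility proofs use all pure states, whereas an eraser has only phase shifters and fixed beam splitters. We settle every $N$, in three steps:

1. An $N$-path version of the interferometer of [6].
2. A reduction of four paths to three Stern–Gerlach pairs.
3. A classification of the erasers that admit a finite game.

Our impossibility proof adapts the smoothing argument of [10]. The games for five and six paths need a different method. It rests on a digit construction related to the minimal distance problem for points and lines [12], whose sharp exponent Pohoata found using number fields [13]. We borrow the ideas of restricting digits [14,15], iterating a finite pattern [16], and forcing a gap with a positive quadratic form [13]. Here the gap must also grow with the separation of the points, which we achieve by interleaving digits.

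## An $N$-path Mach–Zehnder setup

*Source and multiports:* A pair source in each of $N\ge2$ arms prepares
$$|\psi\rangle=N^{-1/2}\sum_{j=0}^{N-1}|i_j\rangle|s_j\rangle .$$
Put $\gamma_j=2\pi j/N$. A balanced multiport [17] sends mode $j$ to $N^{-1/2}\sum_ae^{ia\gamma_j}|a\rangle$. The signal acquires phases $x_j$, crosses a multiport and fires detector $a\in\mathbb Z_N$. The idler is measured later.

### Case I

The idler acquires phases $y_j$, crosses a multiport and fires detector $b$. We fix $x_0=y_0=0$ and write $w=x+y$. Then
$$P(a,b|x,y)=\frac{P_{a+b}(w)}N,\qquad P_k(w)=\frac{|S(w+k\gamma)|^2}{N^2},\qquad S(w)=\sum_je^{iw_j}.\tag{1}$$

### Case II

The idler's path $j$ is detected. Every pair $(a,j)$ has probability $1/N^2$.

### Case III

Identical beam splitters in the idler arms select Case I with probability $\cos^2(\theta/2)$ and Case II otherwise. For $N=2$, $w=0$ and $\theta=0,\pi,\pi/2$, we recover the probability table of [6], up to detector labels.

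## A Stern–Gerlach analogy for two and four paths

Suppose Alice holds an angle $\alpha$ and Bob an angle $\beta$. Coplanar spin measurements on a Bell pair give bits whose sum modulo 2 equals 1 with probability $\sin^2[(\alpha+\beta)/2]$. One classical bit from Alice simulates this [8], which handles $N=2$.

For $N=4$, define
$$\phi_1=\tfrac12(w_0+w_1-w_2-w_3),\quad\phi_2=\tfrac12(w_0-w_1-w_2+w_3),\quad\phi_3=\tfrac12(w_1+w_3-w_0-w_2).$$
Let $c_r=\cos(\phi_r/2)$, $s_r=\sin(\phi_r/2)$ and $\psi_k=\phi_3/2+k\pi/4$. Grouping paths $0,2$ and paths $1,3$ in (1) gives
$$P_k=\begin{cases}c_1^2c_2^2\cos^2\psi_k+s_1^2s_2^2\sin^2\psi_k,&k\text{ even},\\ s_1^2c_2^2\cos^2\psi_k+c_1^2s_2^2\sin^2\psi_k,&k\text{ odd}.\end{cases}\tag{2}$$

Each $\phi_r$ is a sum of an angle known to Alice and one known to Bob. They simulate pairs with total angles $\phi_1,\phi_2$, obtaining bits $A_r,B_r$. They set $A=A_1\oplus A_2$ and $B=B_1\oplus B_2$, and simulate a third pair with total angle $\phi_3+(A+B)\pi/2$. Their outputs are
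$$a=2(A_1+A_3)-A,\qquad b=2(B_1+B_3)-B\pmod 4 .$$
With $g_r=A_r\oplus B_r$ and $n=A+B$, we have $a+b\equiv2(g_1+g_3)-n$ modulo 4. Also $n\equiv g_1+g_2$ modulo 2, and $g_3=1$ with probability $\sin^2\psi_n$. The four values of $(g_1,g_2)$ therefore produce the four terms of (2). Adding a shared uniform element of $\mathbb Z_4$ to $a$ and subtracting it from $b$ yields (1). Three bits have been sent.

## Game-theoretic formulation

*Alice's setup:* The players share unlimited coins, independent of the settings. Alice receives $x$, announces $a$, and places a ball in one of $K$ boxes.

*Bob's analysis:* Bob later receives $y$, sees which box holds the ball, and announces $b$. In Case II he announces a uniformly random path, and in Case III he first tosses a biased coin. So only Case I matters. Let $K_N(\varepsilon)$ be the least $K$ for which some game matches every probability in (1) to within $\varepsilon$.

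*The resolution:*

**Theorem.**

1. $K_N(0)$ is finite if and only if $N\le6$. Moreover $K_2(0)\le2$ and $K_4(0)\le8$.
2. For $N\ge7$, $K_N(\varepsilon)\to\infty$ as $\varepsilon\to0$.
3. For $N\ge9$, $K_N(\varepsilon)\ge c_N\varepsilon^{-1/2}$ for some $c_N>0$ and all small $\varepsilon$.

The cases $N=2,4$ were proved above. Appendices A–C treat $N=3,5,6$, of which $N=3$ also follows from [10]. Appendix D proves the lower bounds.

The threshold comes from the dark set $\{S=0\}$, which has dimension $N-3$. A game must give probability zero on this set and grow quadratically away from it. Four curved directions make these demands incompatible. With at most three, they can be met by handling each distance from the dark set separately.

Sending a rounded copy of $x$ gives $K_N(\varepsilon)=O(\varepsilon^{-(N-1)})$. For fixed $N\ge9$ the cost is thus $\Theta(\log(1/\varepsilon))$ bits. By part 2 and rounding, for every $N\ge7$ and every $K$, some finite grid of settings already defeats all $K$-box games.

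## II. Conclusion

The classical account of [6] extends to arbitrary phases, with a finite record, for up to six paths. This includes dimensions four to six, where arbitrary measurements have no finite simulation. From seven paths on, phase shifters alone exclude every finite record. This does not imply retrocausality, since an unlimited record of $(x,a)$ always suffices.

Part 3 gives a noise-tolerant separation of unbounded size at fixed dimension, a question raised in [10]. We have not determined its sharp exponent. Our games for $N=3,5,6$ use very large constants, which we have not estimated.

## Appendix A: Probabilities computable with finitely many bits

Call $\kappa:X\times Y\to[0,1]$ *simple* if some protocol with shared coins and a bounded number of bits ends in a common verdict "accept" with probability $\kappa(x,y)$. Bits may travel both ways until the end of Appendix C. A family is *uniformly simple* if one bound serves all its members. A function $f$ has *weight* $W$ if $f/W$ is simple.

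Simplicity is preserved by finite products, by $\kappa\mapsto1-\kappa$, and by mixtures of uniformly simple functions. It is also preserved by splitting into cases through a bounded conversation. Deterministic protocols of a given length form a compact space. It therefore suffices to treat finitely many inputs at a time, and no measurability questions arise.

**Lemma 1.** Suppose $x$ ranges over a cube, $c\le\kappa\le1-c$ with $c>0$, and each $x$-derivative of $\kappa$ is bounded near the cube, uniformly in $y$. Then $\kappa$ is simple, with a cost depending only on these bounds.

*Proof.* Alice names a subcube of small side $h$ and centre $x_*$. After rescaling and a smooth cutoff, all derivatives of $\kappa(x,y)-\kappa(x_*,y)$ are $O(h)$. On the subcube this difference is thus a real Fourier series $\sum_m\beta_m(y)\varphi_m(x)$, with $|\varphi_m|\le1$ and $\sum_m\sup|\beta_m|=O(h)$.

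Write $b_m=\sup|\beta_m|$, and take $h$ so small that $B=\sum b_m\le c$. The coins choose $m$ with probability $b_m/B$. Alice sends a sign $\varsigma$ of mean $\varphi_m(x)$. Bob accepts with probability $\kappa(x_*,y)+B\varsigma\beta_m(y)/b_m$. ∎

**Lemma 2.** Let Alice hold a label $\alpha$ and Bob a label $\beta$. Let the $\kappa_\alpha$ be uniformly simple, and fix an integer $m\ge2$. The function equal to $\kappa_\alpha$ when $\alpha=\beta$, and to $1/m$ otherwise, is simple.

*Proof.* Put all the protocols in a common alternating format whose last bit $\tau$ is the verdict. Each player follows the protocol for their own label. They then compare the values of a shared random map from labels to $\{1,\dots,m\}$, as in the standard equality test.

If the values agree, they accept with probability $\tau$. Otherwise they accept with probability $(1-\tau)/(m-1)$. For $\alpha\ne\beta$ the total is $\tau/m+(1-\tau)/m=1/m$. ∎

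The next lemma combines infinitely many scales at bounded cost. Let $f\ge0$ vanish outside disjoint sets $V_0,V_1,\ldots\subset X\times Y$. For each $l$, suppose we have:

- numbers $t_l,\pi_l>0$;
- a collection of product sets, called *$l$-cells*;
- a random finite list of $l$-cells $X_\alpha\times Y_\alpha$, in which the $X_\alpha$ are pairwise disjoint, as are the $Y_\alpha$.

A pair in $X_\alpha\times Y_\beta$ is *matched* if $\alpha=\beta$ and *stray* otherwise. Put $W_l=t_l^2/\pi_l$.

**Lemma 3.** Suppose $W_{l+1}\le W_l/2$, and that the following hold for some $C\ge1$.

(a) Each pair in $V_l$ is matched in list $l$ with probability exactly $\pi_l$.

(b) Stray pairs of list $l$ lie in $V_0\cup\dots\cup V_l$. For $j\le l$ and each $j$-cell $\mathcal R$, list $l$ has a stray pair in $\mathcal R\cap V_j$ with probability at most $C\pi_j$.

(c) On each $j$-cell $\mathcal R$, the function $f1_{V_j}/(Ct_j^2)$ is simple. So is some $e$ that equals $t_j^2/(Cf)$ at every pair of $\mathcal R\cap V_j$ that can be stray in any list. Both statements are uniform in $j$ and $\mathcal R$.

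Then $f$ has weight $2CW_0$.

*Proof.* Let $n_l(x,y)$ be the probability of being stray in list $l$, and put $J=\sum_lW_ln_l$.

Fix a $j$-cell $\mathcal R$ and $l\ge j$. Let $E$ be the event in (b). With probability $\Pr(E)/(C\pi_j)$, draw list $l$ conditioned on $E$, and otherwise reject. Reject also if a player has no label. Then apply Lemma 2 with $\kappa_\alpha=0$ and $m=2$. On $\mathcal R\cap V_j$ this accepts with probability $n_l/(2C\pi_j)$.

Mix these protocols with probabilities $W_l/(2W_j)$, whose sum is at most 1. This gives a simple $g$ equal to $J/(4Ct_j^2)$ on $\mathcal R\cap V_j$. Hence $J=4C^2fge$ there. For a fixed integer $m\ge4C^3$, the function
$$\kappa_j=\frac{1_{V_j}}{t_j^2}\Big(\frac fC-\frac Jm\Big)=\frac{f1_{V_j}}{Ct_j^2}\Big(1-\frac{4C^3}m\,ge\Big)$$
is therefore uniformly simple on $j$-cells.

Now choose $l$ with probability $W_l/(2W_0)$, rejecting with the remaining probability. Draw list $l$, and reject if a player has no label. Otherwise apply Lemma 2 with this $m$, using $\kappa_l$ on each cell. The acceptance probability is
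$$\frac1{2W_0}\sum_lW_l\Big(\pi_l\kappa_l+\frac{n_l}m\Big)=\frac1{2W_0}\Big(\frac fC-\frac Jm+\frac Jm\Big)=\frac f{2CW_0}.\qquad∎$$

## Appendix B: Dark sets of dimension three

Regard $z=(u,s,v)\in\mathbb R^3\times\mathbb R\times\mathbb R^3$ as a point $(u,s)$ together with a hyperplane of slope $v$ through it. These triples form the Heisenberg group:
$$z\tilde z=(u+\tilde u,\ s+\tilde s+v\cdot\tilde u,\ v+\tilde v).$$
Lebesgue measure is invariant under left and right translation. Writing $\Delta u=\tilde u-u$ and so on, put
$$\Gamma(z,\tilde z)=\Delta s-v\cdot\Delta u,\qquad d(z,\tilde z)=|\Delta u|^2+|\Gamma|+|\Delta v|^2 .$$
Since $z^{-1}\tilde z=(\Delta u,\Gamma,\Delta v)$, both are left invariant. Both scale by $\lambda$ under $\delta_\lambda z=(\sqrt\lambda u,\lambda s,\sqrt\lambda v)$. Up to constant factors, $d$ is symmetric and obeys the triangle inequality. A $d$-ball of radius $t$ has volume $O(t^4)$.

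**Lemma 4.** There is $c>0$ such that, for arbitrarily small $t$, a fixed bounded box contains a set $\mathcal P$ with $|\mathcal P|\ge t^{-2.01}$ and
$$|\Gamma(z,\tilde z)|\ge c\max\{t,d(z,\tilde z)\}\quad\text{for all distinct }z,\tilde z\in\mathcal P .$$

*Proof.* Fix a small $\eta>0$ and then a large integer $Q$. Put $H=Q^{13}$, $\tau_l=Q^{10}H^{-l}$ and $t=H^{-n}$. Choose digits
$$\xi_{ij}\in\{0,\dots,\lfloor\eta Q\rfloor\}^3\qquad(i,j\ge1,\ |i-j|\le5,\ i+j\le n),$$
and $\sigma_l\in\{0,\dots,\lfloor\eta Q^{10}\rfloor\}$ for $1\le l\le n$. Call $i+j$ the *level* of $\xi_{ij}$, and let $\xi^l$ be the vector of all digits of level $l$. Define
$$u^l=\sum_{i+j=l}\xi_{ij}H^{-i}Q^{5+i-j},\qquad v^l=\sum_{i+j=l}\xi_{ij}H^{-j}Q^{5+j-i},$$
$$u=\sum_lu^l,\qquad v=\sum_lv^l,\qquad s=\sum_{m'<m}v^{m'}\!\cdot u^m+\frac12\sum_l\tau_l|\xi^l|^2+\sum_l\sigma_lH^{-l}.$$

These triples are bounded independently of $n$. There are $11n/2-O(1)$ index pairs, so the number of choices is at least $(\eta Q)^{33n/2-O(1)}(\eta Q^{10})^n$. Since $26.5/13>2.01$, this exceeds $t^{-2.01}$ for large $Q$ and $n$.

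Take two different choices. If their $\xi$ agree, then $\Delta u=\Delta v=0$ and $\Gamma$ is a nonzero multiple of $t$, as required. Otherwise let $l$ be the first level at which the $\xi$ differ. The terms containing $v^{m'}$ with $m'<l$ cancel in $\Gamma$, leaving
$$\Gamma=\Big[\tfrac12\tau_l\big(|\tilde\xi^l|^2-|\xi^l|^2\big)-v^l\!\cdot\Delta u^l\Big]+\sum_{m>l}\Big[\Delta v^l\!\cdot\tilde u^m-v^m\!\cdot\Delta u^l\Big]+\text{rest}.\tag{3}$$
The rest consists of products with both levels above $l$, the terms in $\tau_m$ with $m>l$, and the $\sigma$ terms.

We evaluate (3) modulo $H^{1-l}=Q^3\tau_l$. Consider a digit $(i,j)$ of level $m\ge l$ in $u$ and a digit $(i',j')$ of level $m'\ge l$ in $v$. With $h=i+j'$, their product has coefficient
$$H^{-h}Q^{10+i-j+j'-i'}=\tau_l\,Q^{-11(h-l)}\,Q^{-(m-l)-(m'-l)} .$$

- If $h<l$, the left side is an integer multiple of $H^{1-l}$.
- The terms with $h>l$ total $O(Q^{-9}\tau_l)$.
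- If $h=l$ and $m=m'=l$, then $(i,j)=(i',j')$ and the coefficient is $\tau_l$.
- If $h=l$, each factor of level above $l$ brings at least one power of $Q^{-1}$, against digits of size at most $\eta Q$.

So, modulo $H^{1-l}$ and up to $O(Q^{-9}\tau_l)$, the first bracket of (3) is $\frac12\tau_l|\Delta\xi^l|^2$. The sum is $O(\eta\tau_l|\Delta\xi^l|)$, and the rest is $O(\eta\tau_l)$. The implied constants are absolute.

Since $1\le|\Delta\xi^l|=O(\eta Q)$, the gap $\Gamma$ is congruent to a number in $[\tau_l/4,\,Q^2\tau_l]$. Hence $|\Gamma|\ge\tau_l/4\ge t/4$. Finally, digits of level at least $l$ have $i,j\ge(l-5)/2$. Thus $|\Delta u|^2+|\Delta v|^2=O_Q(\tau_l)$. ∎

We now iterate this pattern. Given a large $R$, put $\lambda=ct/(2R)$ and $M=|\mathcal P|$. Take $t$ so small that $M\lambda^2\ge2$ and $\lambda\le1/2$. Define
$$\Lambda_l=\{z_1\,\delta_\lambda(z_2)\cdots\delta_\lambda^{l-1}(z_l):z_i\in\mathcal P\},\qquad t_l=\lambda^l,$$
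with $\Lambda_0$ consisting of the identity. Each word lies within $O(t_j)$ of its prefix of length $j$.

For two words with $z_1\ne\tilde z_1$, the later factors change $\Gamma$ and $d$ by $O(\sqrt{\lambda d})$, and $d\ge2R\lambda$. Invariance and scaling reduce any two different words to this case. So, for large $R$, there are $M^l$ elements in $\Lambda_l$, and any two satisfy
$$|\Gamma|\ge c_1d,\qquad d\ge Rt_l,\qquad c_1=c/4 .\tag{4}$$

**Proposition 5.** Let Alice hold $x=(x',x'')\in[-1,1]^3\times[-1,1]$. Let Bob hold a smooth $q:\mathbb R^3\to\mathbb R$ obeying fixed bounds on its derivatives of each order, including order zero. Put $D=x''-q(x')$. Then $D^2$ has finite weight. The weight and the number of bits depend only on the bounds.

*Proof.* Multiply $x''$ and $q$ by a small constant. We may then assume $|D|,|\nabla q|\le1$ and $\|\nabla^2q\|\le\mu$, with $\mu$ as small as needed. We verify the hypotheses of Lemma 3.

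*Cells and lists.* With $t=t_l$, the $l$-cell at $z$ is $X(z)\times Y(z)$, where
$$X(z)=\{|x'-u|_\infty\le\sqrt t,\ \ |x''-s-v\cdot(x'-u)|\le t\},$$
$$Y(z)=\{|\nabla q(u)-v|_\infty\le\sqrt t,\ \ |q(u)-s|\le10t\}.$$
List $l$ consists of the cells at $\omega\Lambda_l$, with $\omega$ uniform in a large fixed box $\Omega$.

Take distinct $z,\tilde z$ in the list. If $q\in Y(z)$ and $|x'-\tilde u|_\infty\le\sqrt t$, Taylor's formula gives
$$q(x')=s+v\cdot(x'-u)+O(\sqrt{td}+\mu d).$$
Consequently, a common element of $Y(z)$ and $Y(\tilde z)$ would force $\Gamma=O(\sqrt{td}+\mu d)$. Likewise, a common element of $X(z)$ and $X(\tilde z)$ would force $\Gamma=O(\sqrt{td})$. For large $R$ and small $\mu$, both contradict (4), so the required disjointness holds.

For a stray pair in $X(\tilde z)\times Y(z)$, the same formula gives $D=\Gamma+O(\sqrt{td}+\mu d)$. Hence
$$|D|\ge c_1d/2>2t_l .\tag{5}$$

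*The sets $V_l$.* Fix a small $\eta>0$. Alice rounds $x'$ to $\hat u\in\eta\sqrt t\,\mathbb Z^3$, and Bob rounds $\nabla q(\hat u)$ to $\hat v$ in the same lattice. They then round $x''-\hat v\cdot(x'-\hat u)$ and $q(\hat u)$, respectively, to multiples of $\eta t$. The difference of these two numbers is within $t/2$ of $D$.

Let $U_l$ be the set where this difference has modulus at most $3t/2$. Then
$$\{|D|\le t_l\}\subset U_l\subset\{|D|\le2t_l\}.$$
The $U_l$ decrease from the whole input space to $\{D=0\}$. Put $V_l=U_l\setminus U_{l+1}$. On an $l$-cell, each rounded number for $U_l$ or $U_{l+1}$ has boundedly many possible values, given the earlier ones. So a bounded conversation decides membership in $V_l$.

*Condition (a).* If $|D|\le2t$, the last inequality defining $Y(z)$ follows from the other three. The set of $z$ whose cell contains the pair thus has volume exactly $(2\sqrt t)^6\cdot2t=128t^4$. By right invariance and disjointness,
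$$\pi_l=128M^lt_l^4/|\Omega| .$$
Hence $W_l\propto(M\lambda^2)^{-l}$ at least halves at each step.

*Condition (b).* By (5), a stray pair lies in some $V_j$ with $j<l$, and then $d(z,\tilde z)=O(t_j)$. Suppose it also lies in the $j$-cell at $z_*$. Both $z_*$ and $\tilde z$ are within $O(t_j)$ of $(x',x'',\nabla q(x'))$. Passing to the prefix of $\tilde z$, we see that $\omega\Lambda_j$ meets a ball of radius $O(t_j)$ about $z_*$. This has probability $O(M^jt_j^4)=O(\pi_j)$.

*Condition (c).* On a $j$-cell, use the coordinates $(x'-u)/\sqrt{t_j}$ and $(x''-s-v\cdot(x'-u))/t_j$. All derivatives of $D/t_j$ are then uniformly bounded. On $V_j$ we have $\lambda<|D|/t_j\le2$. So $D^2/t_j^2$ and its reciprocal agree there with smooth functions bounded above and away from zero. Lemma 1 applies. ∎

## Appendix C: Games for three, five and six paths

**Lemma 6.** Let $S:\mathbb R^m\to\mathbb C$ be smooth, with $m\le5$. Suppose $S$ vanishes at $w_*=x_*+y_*$ and $dS$ has real rank two there. On boxes of small side $\rho$ about $x_*$ and $y_*$, the function $|S(x+y)|^2$ has weight $O(\rho^2)$. The bounds are locally uniform when $S$ depends smoothly on a parameter.

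*Proof.* For $r=1,2,3$, put $\zeta_r=e^{i\pi r/3}$ and choose $e_r\in\mathbb R^m$ with $dS(e_r)=i\zeta_r$ at $w_*$. Slide $w$ along $e_r$ until $\operatorname{Im}(\bar\zeta_rS)=0$, and let $G_r(w)$ be the value of $\operatorname{Re}(\bar\zeta_rS)$ there. By the implicit function theorem, $G_r$ is smooth near $w_*$. It is constant along $e_r$, vanishes wherever $S$ does, and has differential $d\operatorname{Re}(\bar\zeta_rS)$ at $w_*$.

Hadamard's lemma gives $G_r=g_r\cdot(\operatorname{Re}S,\operatorname{Im}S)$, with $g_r$ smooth and $g_r(w_*)=\zeta_r\in\mathbb R^2$. The matrices $\zeta_r\zeta_r^T$ form a basis of the symmetric $2\times2$ matrices and sum to $\frac32I$. Therefore
$$|S|^2=\sum_r\chi_rG_r^2$$
near $w_*$, with smooth positive $\chi_r$.

Each $G_r$ depends on at most four linear coordinates and has nonzero gradient. Adding dummy coordinates if needed, we can write it as a smooth nonvanishing function times $w''-h(w')$, with $w'\in\mathbb R^3$. This factor equals $x''-q(x')$ for $q(x')=h(x'+y')-y''$.

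Rescale the boxes by $1/\rho$ and cut $q$ off smoothly. Proposition 5 then applies uniformly in $\rho$, so the square of this factor has weight $O(\rho^2)$. Lemma 1 handles the positive factors. All these choices persist under small perturbations of $S$. ∎

For the function $S$ in (1), the rank drops at a zero only if all the phasors $e^{iw_j}$ are collinear. This is impossible for $N=3,5$. For $N=6$ it occurs when the phasors form two opposite triples.

**Lemma 7.** At such a point, $|S(x+y)|^2$ has arbitrarily small weight on sufficiently small boxes.

*Proof.* Measure the phases from that point. Let $\ell$ be the difference between the mean phases of the triples. Let $p,p'$ be the deviations from those means, each lying in a Euclidean plane. In the linear coordinates $w=(\ell,p,p')$,
$$|S|=|e^{i\ell}E(p)-E(p')|,\qquad E(p)=\sum_{j=1}^3e^{ip_j}=3-\tfrac12|p|^2+O(|p|^3).$$

In this proof, put $\delta_tw=(t\ell,\sqrt t\,p,\sqrt t\,p')$ and $\|w\|=\max\{|\ell|,|p|^2,|p'|^2\}$. Let $S_t(w)$ be $1/t$ times the value of $e^{i\ell}E(p)-E(p')$ at $\delta_tw$. It is smooth in $(\sqrt t,w)$, and
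$$S_0=3i\ell+\tfrac12(|p'|^2-|p|^2)$$
has rank two at every zero other than the origin.

We show that $f=|S_{t_*}(x+y)|^2$ has bounded weight on $\|x\|,\|y\|\le1/4$, uniformly for small $t_*$. Undoing the dilation then gives $|S|^2$ weight $O(t_*^2)$ near the point.

*Cells and lists.* Take $t_l=2^{-l}$. Rounding $x$ and $y$ to the lattice $\delta_{t_l}(\eta\mathbb Z^5)$ defines, as before, sets
$$\{\|w\|\le t_l\}\subset U_l\subset\{\|w\|\le2t_l\},\qquad V_l=U_l\setminus U_{l+1}.$$
The $l$-cell at $z\in\mathbb R^5$ is $\{\|x-z\|\le t_l\}\times\{\|y+z\|\le6t_l\}$. On it, a bounded conversation decides $V_l$.

List $l$ uses the centres $\omega+\delta_{t_l}(R\mathbb Z^3\times\{0\})$ for a large $R$, so the lattice runs only in the $(\ell,p)$ directions. The $(\ell,p)$ part of $\omega$ is uniform over one period, and its $p'$ part is uniform on $[-2,2]^2$. Only finitely many centres are relevant, and disjointness holds for large $R$.

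*Condition (a).* For a pair in $V_l$, the constraint on $y$ follows from that on $x$. The matching probability $\pi_l$ is thus a fixed multiple of $t_l$, and $W_l\propto2^{-l}$.

*Condition (b).* For a stray pair, $w$ is a nonzero lattice vector plus an error $w_{\rm err}$ with $\|w_{\rm err}\|\le14t_l$. For large $R$ this gives
$$\|w\|>2t_l,\qquad|p'|^2\le\|w\|/2.\tag{6}$$
So the pair lies in some $V_j$ with $j<l$. A given $j$-cell can contain it only if the $p'$ part of $\omega$ falls in a disc of radius $2\sqrt{t_j}$. This has probability $O(\pi_j)$.

*Condition (c).* Rescale a $j$-cell about its centre by $\delta_{t_j}^{-1}$. Then $f/t_j^2=|S_{t_*t_j}(\tilde w)|^2$, with $1/2\le\|\tilde w\|\le2$ on $V_j$. All zeros of $S_0$ in this compact shell have rank two. For small $t_*$, a fixed finite cover by boxes, with Lemmas 1 and 6, therefore shows that $f1_{V_j}/(Ct_j^2)$ is uniformly simple.

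At stray pairs, (6) gives $|S_0(\tilde w)|\ge1/8$, so $f/t_j^2\ge1/100$. Take $e=1/(Cg(f/t_j^2))$, where $g$ is smooth, positive, and equal to the identity on $[1/100,\infty)$. This $e$ is simple by Lemma 1. Lemma 3 now applies. ∎

**Assembling the game.** Let $N\in\{3,5,6\}$ and fix $(x_*,y_*)$. Call $k$ *dark* if $P_k(x_*+y_*)=0$, and *bright* otherwise. By Lemmas 6 and 7, there is a neighbourhood on which $NP_k$ is simple for every dark $k$, and every bright $P_k$ is bounded away from zero.

On this neighbourhood, the players pick $k\in\mathbb Z_N$ uniformly. If $k$ is dark and its test accepts, they keep it. Otherwise they draw a bright outcome with probability proportional to $P_k$, using successive tests from Lemma 1. Every $k$ then has probability exactly $P_k$.

By compactness, finitely many such neighbourhoods cover all settings. The players select one by exchanging coarse approximations of $x$ and $y$.

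It remains to make the conversation one-way. For fixed coins, Alice lists her next bit for every possible history. There are finitely many such tables, and she assigns one box to each. From the table, Bob carries out the conversation alone and obtains $k$. Alice announces a shared uniform $a$, independent of the other coins, and Bob announces $b=k-a$. This reproduces (1). ∎

## Appendix D: Seven or more paths

*Curvature.* The dark set $Z=\{S=0\}$ is smooth near the regular polygon $w=\gamma$. Its normal directions there are $d\operatorname{Re}(e^{-i\alpha}S)$. Put $c_j=\cos(\gamma_j-\alpha)$ and $s_j=\sin(\gamma_j-\alpha)$.

Up to a nonzero factor, the second fundamental form in this direction is $\sum c_jh_j^2$. It acts on the $(N-3)$-dimensional space of vectors with $\sum c_jh_j=\sum s_jh_j=0$, taken modulo constants. After subtracting a constant, a vector in its radical satisfies $c_jh_j=\nu s_j$ for all $j$ and some $\nu$.

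- If some $c_j$ vanish, then $\nu=0$. The dimension of the radical is the number of vanishing $c_j$ minus one. At most two vanish, and at most one if $N$ is odd.
- If none vanish, then $h_j=\nu s_j/c_j$, and the constraints reduce to $\nu\sum1/c_j=0$.

In terms of the Chebyshev polynomial $T_N$,
$$\prod_j(X-c_j)=2^{1-N}\big(T_N(X)-\cos N\alpha\big).$$
For odd $N$ the linear coefficient is nonzero, so $\sum1/c_j\ne0$. The rank is therefore $N-3$ for odd $N$ and at least $N-4$ for even $N$. In every normal direction it is at least $r$, where $r=4$ for $N\ge7$ and $r=6$ for $N\ge9$.

Let $\sigma$ be a smooth probability measure on $Z$, supported close to $\gamma$. Stationary phase in $r$ of the variables [18] gives
$$|\hat\sigma(\xi)|\le C(1+|\xi|)^{-r/2}.\tag{7}$$

*Averaging a game.* A $K$-box game gives $a=b=0$ with probability $\mathbb E\sum_{m\le K}A_m(x)B_m(y)$, where $0\le A_m,B_m\le1$. Rounding the settings to a grid of mesh $\varepsilon$ makes these step functions and keeps the error $O(\varepsilon)$. With convolution on the torus, put
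$$h=\mathbb E\sum_mA_m*B_m,\qquad f=|S|^2/N^3 .$$
Then $|h-f|=O(\varepsilon)$.

Let $g_m(x)=\int B_m(z-x)\,d\sigma(z)\ge0$. By (7), these functions are uniformly bounded in the Sobolev space $H^{r/2}$. With $e$ the direction of $w_1$, define
$$F_h(t)=\int h(z+te)\,d\sigma(z)=\mathbb E\sum_m\int A_m(x)\,g_m(x-te)\,dx.\tag{8}$$
Define $F_f$ by the first integral with $f$ in place of $h$. Then $F_f(0)=0$ and $F_f''(0)=2/N^3$.

*Part 2.* Suppose a fixed $K$ achieves arbitrarily small error. The tuples $(A_m,B_m)_{m\le K}$ lie in a weak-* compact metrizable set. On that set, every Fourier coefficient of $\sum A_m*B_m$ is continuous. A subsequential limit of their laws therefore has $h=f$.

For this limit, $F_h(0)=0$ forces $g_m=0$ almost everywhere on $\{A_m>0\}$, almost surely. The weak gradient of a Sobolev function vanishes almost everywhere on its zero set [19]. Applying this twice to $g_m\in H^2$ gives $\partial_e^2g_m=0$ almost everywhere on $\{A_m>0\}$. By (8), $F_h''(0)=0$, which contradicts $F_f''(0)>0$. In particular, no exact finite game exists for $N\ge7$.

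*Part 3.* Now $g_m\in H^3$, so $|F_h'''|=O(K)$. Comparing second differences with step $(\varepsilon/K)^{1/3}$ gives
$$|F_h''(0)-F_f''(0)|=O\big((\varepsilon K^2)^{1/3}\big).\tag{9}$$

For any nonnegative $g\in H^3$ on a circle and any $L>0$, we claim that
$$\int(g''-Lg)_+\le\sqrt{8/L}\int|g'''| .\tag{10}$$
The left side equals $\int_0^\infty|\{Lg<u<g''\}|\,du$. On each component of $\{g''>u\}$, the set where $0\le g<u/L$ is an interval of length at most $\sqrt{8/L}$, by strong convexity. The number of components, integrated over $u$, is at most the total variation of $g''$. This proves (10).

Apply (10) to $g_m$ on the circles parallel to $e$. Then (8) gives
$$F_h''(0)\le LF_h(0)+O(K/\sqrt L)=O(L\varepsilon+K/\sqrt L).$$
Take $L=(K/\varepsilon)^{2/3}$ and combine with (9). We obtain $2/N^3=O\big((\varepsilon K^2)^{1/3}\big)$, that is, $K\ge c_N\varepsilon^{-1/2}$. ∎
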